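\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tPhi}{\widetilde\Phi}
\newcommand{\Te}{\mathcal T_\eps}
\newcommand{\ts}{\overset{2s}{\rightharpoonup}}
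\newcommand{\tsG}{\overset{2s,\Gamma}{\rightharpoonup}}

\title[A short proof of a nonlinear Darcy law]
{Nonlinear Darcy Laws with Orlicz Growth and Navier Slip: A Short Proof by Cellwise Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Douanla, Fotso Tachago and Woukeng which derives the nonlinear Darcy law $U=\mathcal K(f-\nabla p_0)$ from a stationary Navier--Stokes system with Orlicz growth and nonlinear wall friction in a periodic porous medium. All conclusions are recovered in the full range of exponents, including the strong convergence of the pressure, and Lipschitz boundaries suffice. The proof rests on two estimates: convection is small in a norm of Orlicz type within each cell and of power type across cells, and the pressure becomes visibly compact once it is glued to its cell means by a cut-off. Any periodic solenoidal field of finite energy tangent to the wall then generates a test function, with no smoothing and no correction of the divergence.
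\end{abstract}

\maketitle

\section{Introduction}

Douanla, Fotso Tachago and Woukeng \cite{DFW} recently obtained a nonlinear Darcy law for fluids with Orlicz growth that slip, with nonlinear friction, along the walls of a periodic porous medium. Their proof eliminates the pressure, passes to the limit against exactly solenoidal tests, and then reconstructs the pressure. We show that a much shorter proof results from keeping the pressure and estimating it one cell at a time.

\subsection{Model and motivation}

Let $N\in\{2,3\}$ and $Y=(0,1)^N$. Lipschitz domains are always bounded and connected.

\begin{assumption}\label{ass:geometry}
The sets $\Omega\subset\R^N$ and $T\Subset Y$ are nonempty Lipschitz domains, and $Y^*:=Y\setminus\overline T$ is connected.
\end{assumption}

For $0<\eps<1$ put $K_\eps=\{k\in\Z^N:\eps(k+\overline Y)\subset\Omega\}$, call the cells $\eps(k+Y)$ with $k\in K_\eps$ \emph{complete}, and set
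\[
\Omega_\eps=\Omega\setminus\bigcup_{k\in K_\eps}\eps(k+\overline T),\qquad
\Gamma_\eps=\bigcup_{k\in K_\eps}\eps(k+\partial T),\qquad
R_\eps=\Omega\setminus\bigcup_{k\in K_\eps}\eps(k+Y).
\]
The outer unit normals of $Y^*$, $\Omega_\eps$ and $\Omega$ are $n$, $n_\eps$ and $\nu$. The subscript $\tau$ marks tangential components, and $\D v$ is the symmetric part of $\nabla v$. The flow is governed by
\begin{equation}\label{Peps}
\left\{
\begin{aligned}
-\eps\diver\mathbb S(x/\eps,\eps\D u_\eps)+\eps^\kappa\diver(u_\eps\otimes u_\eps)+\nabla p_\eps&=f,&\diver u_\eps&=0&&\text{in }\Omega_\eps,\\
[\mathbb S(x/\eps,\eps\D u_\eps)n_\eps]_\tau+\mathcal B(x/\eps,(u_\eps)_\tau)&=0,&u_\eps\cdot n_\eps&=0&&\text{on }\Gamma_\eps,
\end{aligned}
\right.
\end{equation}
together with $u_\eps=0$ on $\partial\Omega$.

One would like to test \eqref{Peps} by $\psi(x)v(x/\eps)$, with $\psi\in C_c^\infty(\Omega)$ and $v$ an arbitrary element of the energy space of the cell problem. There are two obstacles. This field is not solenoidal, so it sees the pressure; and $\nabla v$ lies only in $L^\Phi$, whereas the convective flux is in general controlled only in Lebesgue spaces close to $L^1$. A single norm, defined in \eqref{amalgam}, will deal with both.

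\subsection{Literature review}

Tartar \cite{Tartar} derived the linear Darcy law by first proving strong compactness of an extended pressure and then using oscillating tests; we follow this order. His extension is dual to a restriction operator. Allaire \cite{Allaire89} adapted it to connected solids, and Lipton--Avellaneda \cite{LA} identified it with a local mean. Nonlinear filtration laws under the no-slip condition are due to Bourgeat--Mikeli\'c \cite{BM} for power-law and Carreau fluids and to Kalousek \cite{Kalousek} for Stokes systems with Orlicz growth.

Newtonian flow with slip was treated by Allaire \cite{Allaire91}, who used a Korn inequality with a wall term, by Cioranescu--Donato--Ene \cite{CDE}, and in thin layers by Fabricius--Gahn \cite{FG}. Periodic unfolding in perforated domains \cite{CDDGZ} was applied to such problems by Capatina--Ene \cite{CE} and Zaki \cite{Zaki}. Its relevance to \eqref{Peps} is noted in \cite[Remark~4.7]{DFW}.

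The closest work is \cite{DFW}, to which the theorem and its inertial threshold belong. We also borrow four ideas from it: the removal of rigid motions through the wall trace in Lemma~\ref{lem:korn}, the shear flows \eqref{shear}, the use of one Minty argument for stress and friction together, and the treatment of the permeability map and of uniqueness in Section~\ref{sec:darcy}. All of this is proved again below; no result of \cite{DFW} is assumed.

\subsection{Hypotheses}

The hypotheses are those of \cite{DFW}, except that Assumption~\ref{ass:geometry} asks for Lipschitz instead of $C^{1,1}$ boundaries.

\begin{assumption}\label{ass:orlicz}
We have $\Phi(t)=\int_0^t\varphi$, with $\varphi:[0,\infty)\to[0,\infty)$ nondecreasing, right-continuous and positive on $(0,\infty)$, and
\begin{equation}\label{indices}
1<p^-\le t\varphi(t)/\Phi(t)\le p^+<\infty\qquad(t>0).
\end{equation}
\end{assumption}

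We write $\tPhi(t)=\sup_{a\ge0}\{at-\Phi(a)\}$, and $p^-_\infty$ for the supremum of those $r\ge1$ for which $t^r/(1+\Phi(t))$ is bounded on $[0,\infty)$.

\begin{assumption}\label{ass:laws}
The map $\mathbb S(y,\cdot)$ acts on $\R^{N\times N}_{\rm sym}$, and $\mathcal B(y,\cdot)$, $y\in\partial T$, acts on the tangent space $n(y)^\perp$. Both are extended $Y$-periodically in $y$ and vanish at the origin, and $\mathbb S(y,E)$, $\mathcal B(y,z_\tau)$ are Carath\'eodory functions. There are $c,C>0$ such that, for $\mathcal F\in\{\mathbb S,\mathcal B\}$, almost every $y$ and all admissible $\xi,\xi'$,
\begin{equation}\label{laws}
\tPhi(c|\mathcal F(y,\xi)|)\le C\Phi(|\xi|),\quad
\mathcal F(y,\xi)\cdot\xi\ge c\,\Phi(|\xi|),\quad
[\mathcal F(y,\xi)-\mathcal F(y,\xi')]\cdot(\xi-\xi')\ge0.
\end{equation}
For matrices the dot is the Frobenius product, written $E:E'$ from now on.
\end{assumption}

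\begin{assumption}\label{ass:exponents}
The data satisfy
\[
f\in L^{\tPhi}(\Omega)^N,\qquad p^-_\infty>\frac{3N}{N+2},\qquad
\kappa>\kappa_c:=1+N\Big(\frac2{p^-_\infty}-1\Big)_+.
\]
\end{assumption}

\begin{assumption}\label{ass:strict}
For $\mathcal F=\mathbb S$, the last inequality in \eqref{laws} is strict when $\xi\ne\xi'$.
\end{assumption}

Assumption~\ref{ass:strict} is not needed before Section~\ref{sec:darcy}.

\subsection{Main result}

Given $\zeta\in\R^N$, the cell problem asks for periodic $w_\zeta$ and $\pi_\zeta$, the latter of zero mean, with
\begin{equation}\label{cell}
\left\{
\begin{aligned}
-\diver_y\mathbb S(y,\D_yw_\zeta)+\nabla_y\pi_\zeta&=\zeta,&\diver_yw_\zeta&=0&&\text{in }Y^*,\\
[\mathbb S(y,\D_yw_\zeta)n]_\tau+\mathcal B(y,w_\zeta)&=0,&w_\zeta\cdot n&=0&&\text{on }\partial T.
\end{aligned}
\right.
\end{equation}
It has exactly one weak solution (Proposition~\ref{prop:cell}), and the permeability is $\mathcal K(\zeta):=\int_{Y^*}w_\zeta\dd y$.

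Fix an open set $O$ with $\overline T\subset O\Subset Y$ and put $A:=O\setminus\overline T$. Extend $p_\eps$ to each hole $\eps(k+T)$ by its mean over the annulus $\eps(k+A)$, subtract the mean over $\Omega$, and call the result $P_\eps$. A tilde on a function denotes extension by zero, and $\gamma_0^y$ is the trace on $\partial T$ in the variable $y$. The spaces and convergences below are defined in Section~\ref{sec:prelim}, and weak solutions in Definition~\ref{def:weak}.

\begin{theoremA}
Under Assumptions~\ref{ass:geometry}--\ref{ass:strict}, let $(u_\eps)_{0<\eps<\eps_0}$, with $\eps_0\le1$, be weak solutions of \eqref{Peps}. There are unique $u_0\in\mathbb W^\Phi_{\rm per}(\Omega\times Y^*)^N$ and $p_0\in W^1L^{\tPhi}(\Omega)$ with $\int_\Omega p_0\dd x=0$ such that
\begin{equation}\label{u0cell}
u_0(x,\cdot)=w_{f(x)-\nabla p_0(x)}\qquad\text{for a.e. }x\in\Omega
\end{equation}
and, as $\eps\to0$, without extraction,
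\begin{gather}
\widetilde u_\eps\ts\chi_{Y^*}u_0,\quad
\eps\widetilde{\nabla u_\eps}\ts\chi_{Y^*}\nabla_yu_0,\quad
\eps\widetilde{\D u_\eps}\ts\chi_{Y^*}\D_yu_0,\quad
u_\eps\tsG\gamma_0^yu_0,\label{convu}\\
\chi_{\Omega_\eps}\mathbb S(x/\eps,\eps\D u_\eps)\ts\chi_{Y^*}\mathbb S(y,\D_yu_0),\qquad
\mathcal B(x/\eps,(u_\eps)_\tau)\tsG\mathcal B(y,\gamma_0^yu_0).\label{convflux}
\end{gather}
The map $\mathcal K$ is continuous and strictly monotone, and for some $c,C>0$
\begin{equation}\label{Kbounds}
\Phi(c|\mathcal K(\zeta)|)\le C\tPhi(C|\zeta|),\qquad
\zeta\cdot\mathcal K(\zeta)\ge c\,\tPhi(c|\zeta|)\qquad\forall\,\zeta\in\R^N.
\end{equation}
The field $U:=\int_{Y^*}u_0\dd y$ lies in $L^\Phi(\Omega)^N$ and obeys $U=\mathcal K(f-\nabla p_0)$, $\diver U=0$ in $\Omega$, $U\cdot\nu=0$ on $\partial\Omega$. That is,
\begin{equation}\label{darcy}
\int_\Omega\mathcal K(f-\nabla p_0)\cdot\nabla\omega\dd x=0\qquad\forall\,\omega\in W^1L^{\tPhi}(\Omega),
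\end{equation}
and $p_0$ is the only solution of \eqref{darcy} in $W^1L^{\tPhi}(\Omega)$ with zero mean. Moreover, $P_\eps\to p_0$ strongly in $L^s(\Omega)$ for some $s>1$.
\end{theoremA}

The simplification has two main sources. First, the Sobolev inequality is applied on each cell before summing, which makes convection small against rough periodic fields (Proposition~\ref{prop:estimates}). Second, the pressure is within $O(\eps)$ of its cell means, and the product rule then gives its compactness (Proposition~\ref{prop:pressure}). The test $\psi(x)v(x/\eps)$ now yields the cell equation at almost every $x$, with $\nabla p_0$ already in it.

This removes the restriction operator \cite[Lemma~2.13]{DFW}, the Helmholtz projections, elliptic regularity and solenoidal density results \cite[Lemmas~4.13--4.17]{DFW}, the recovery sequences \cite[Theorem~4.19]{DFW}, and the reconstruction of the two limit pressures \cite[Theorems~5.2 and~5.3]{DFW}. In addition, one local Korn lemma covers both the complete cells and the layer along $\partial\Omega$, and unfolding reduces the two-scale trace theorem to the continuity of the ordinary trace. Beyond textbook facts on Sobolev and Orlicz spaces, we use only the fixed-domain estimates of Theorem~\ref{thm:tools} and the monotonicity principle of Theorem~\ref{thm:minty}.

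\subsection{Organization of the paper}

Section~\ref{sec:prelim} sets up the tools. Section~\ref{sec:micro} bounds the velocity and the convection. Section~\ref{sec:hom} proves compactness and passes to the limit. Section~\ref{sec:darcy} studies the cell problem and completes the proof of Theorem~A.

\section{Functional setting and preliminary results}\label{sec:prelim}

Constants $c,C>0$ never depend on $\eps$ or on the cell index $k$. We write $r'=r/(r-1)$, and $\langle g\rangle_Q$ for the mean of $g$ over $Q$. Measures are omitted from integrals when they are evident.

\subsection{Functional setting}

For $\lambda\ge1$, condition \eqref{indices} and conjugation give
\[
\lambda^{p^-}\Phi(t)\le\Phi(\lambda t)\le\lambda^{p^+}\Phi(t),\qquad
\lambda^{(p^+)'}\tPhi(t)\le\tPhi(\lambda t)\le\lambda^{(p^-)'}\tPhi(t).
\]
Thus both functions satisfy the $\Delta_2$ condition, and we freely move constants out of their arguments and split sums. Young's inequality takes the form $ab\le\delta\Phi(a)+C_\delta\tPhi(b)$, $\delta>0$. The spaces $L^\Phi$ and $L^{\tPhi}$, with Luxemburg norms $\|\cdot\|_{\Phi,Q}$ and $\|\cdot\|_{\tPhi,Q}$, are separable, reflexive and dual to each other, and a set is bounded in norm exactly when its modulars are bounded \cite{RaoRen}. The two lower bounds above also give
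\begin{equation}\label{normmod}
\|g\|_{\Phi,Q}^{p^-}\le1+\int_Q\Phi(|g|),\qquad
\|g\|_{\tPhi,Q}^{s}\le1+\int_Q\tPhi(|g|)\quad(1\le s\le(p^+)').
\end{equation}

By Assumption~\ref{ass:exponents} we can fix first $q$ close to $\min\{2,p^-_\infty\}$, and then $s$ close to $1$, so that
\begin{equation}\label{qs}
\frac{3N}{N+2}<q<\min\{2,p^-_\infty\},\qquad 1<s\le(p^+)',\qquad
\theta:=\kappa-1-N\Big(\frac2q-\frac1s\Big)>0.
\end{equation}
The lower bound on $q$ means that $2q'<Nq/(N-q)$. Hence, on a Lipschitz domain $Q$,
\begin{equation}\label{embed}
L^\Phi\hookrightarrow L^q,\qquad L^{q'}\hookrightarrow L^{\tPhi}\hookrightarrow L^s,\qquad W^{1,q}\hookrightarrow L^{2q'}.
\end{equation}

Let $\Upsilon$ be an $N$-function with $\Upsilon,\widetilde\Upsilon\in\Delta_2$. The space $W^1L^\Upsilon(Q)$ consists of the $v\in L^\Upsilon(Q)$ with $\nabla v\in L^\Upsilon(Q)^N$; it contains $C^\infty(\overline Q)$ as a dense subspace \cite{DT}. The closure of $C_c^\infty(Q)$ is $W^1_0L^\Upsilon(Q)$. We shall use the trace inequality
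\begin{equation}\label{trace}
\int_{\partial Q}\Phi(|v|)\le C\mathcal M_Q(v),\qquad\text{where}\quad
\mathcal M_Q(v):=\int_Q\big[\Phi(|v|)+\Phi(|\nabla v|)\big].
\end{equation}
For smooth $v$, which suffices, this is the $W^{1,1}$ trace inequality for $\Phi(|v|)$, since $\varphi(a)b\le a\varphi(a)+b\varphi(b)\le p^+[\Phi(a)+\Phi(b)]$.

The Poincar\'e, Korn and Bogovskii estimates that follow are in \cite[Section~6]{DRS}; for (ii) see also \cite{Cianchi}.

\begin{theorem}\label{thm:tools}
For $Q$ and $\Upsilon$ as above, there is $C=C(Q,\Upsilon)$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\int_Q\Upsilon(|v-\langle v\rangle_Q|)\le C\int_Q\Upsilon(|\nabla v|)$ for $v\in W^1L^\Upsilon(Q)$;
\item $\int_Q\Upsilon(|\nabla v-\langle\nabla v\rangle_Q|)\le C\int_Q\Upsilon(|\D v-\langle\D v\rangle_Q|)$ for $v\in W^1L^\Upsilon(Q)^N$;
\item some bounded linear map $\mathfrak B:L^\Upsilon(Q)\to W^1_0L^\Upsilon(Q)^N$ satisfies $\diver\mathfrak Bg=g-\langle g\rangle_Q$.
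\end{enumerate}
\end{theorem}

Part (iii) has two familiar consequences, the inequality of Ne\v cas and the existence of a pressure.

\begin{lemma}\label{lem:necas}
Every $\pi\in L^{\widetilde\Upsilon}(Q)$ satisfies
\begin{equation}\label{necas}
\|\pi-\langle\pi\rangle_Q\|_{\widetilde\Upsilon,Q}\le C\|\nabla\pi\|_{(W^1_0L^\Upsilon(Q)^N)^*}.
\end{equation}
Let $X$ be a subspace of $W^1L^\Upsilon(Q)^N$ containing $W^1_0L^\Upsilon(Q)^N$, on which $\int_Q\diver v=0$. If $F\in X^*$ vanishes on solenoidal fields, then $F(v)=\int_Q\pi\diver v$ on $X$ for a unique $\pi\in L^{\widetilde\Upsilon}(Q)$ of zero mean.
\end{lemma}

\begin{proof}
The identity $\int_Q(\pi-\langle\pi\rangle_Q)g=\int_Q\pi\diver\mathfrak Bg$ gives \eqref{necas}, and with it uniqueness. For existence, let $\pi$ represent $g\mapsto F(\mathfrak Bg)$. Since $v-\mathfrak B\diver v$ is solenoidal, $F(v)=\int_Q\pi\diver v$, and the mean of $\pi$ may be subtracted.
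\end{proof}

The next statement is due to Minty and Browder; see \cite[Chapter~2]{Lions}.

\begin{theorem}\label{thm:minty}
Let $X$ be a separable reflexive Banach space and $\mathcal A:X\to X^*$ a bounded, monotone and hemicontinuous map.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $e_j\rightharpoonup e$, $\mathcal Ae_j\rightharpoonup\Lambda$ and $\limsup\langle\mathcal Ae_j,e_j\rangle\le\langle\Lambda,e\rangle$, then $\Lambda=\mathcal Ae$.
\item If $\langle\mathcal Ae,e\rangle/\|e\|\to\infty$ as $\|e\|\to\infty$, then $\mathcal A$ is onto.
\end{enumerate}
\end{theorem}

\subsection{Two-scale convergence, unfolding, and a cellwise norm}

Let $\Upsilon\in\{\Phi,\tPhi\}$.

\begin{definition}
For $g_\eps\in L^\Upsilon(\Omega)$ and $g_0\in L^\Upsilon(\Omega\times Y)$, we write $g_\eps\ts g_0$ when
\[
\int_\Omega g_\eps(x)\psi(x,x/\eps)\dd x\to\int_{\Omega\times Y}g_0\psi\qquad\forall\,\psi\in L^{\widetilde\Upsilon}(\Omega;C_{\rm per}(Y)).
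\]
For $g_\eps\in L^\Upsilon(\Gamma_\eps)$ and $g_0\in L^\Upsilon(\Omega\times\partial T)$, we write $g_\eps\tsG g_0$ when
\[
\eps\int_{\Gamma_\eps}g_\eps(x)\psi(x,x/\eps)\dd\sigma\to\int_{\Omega\times\partial T}g_0\psi\qquad\forall\,\psi\in C_c(\Omega;C(\partial T)).
\]
\end{definition}

Put $g^k(y):=g(\eps(k+y))$. The unfolding of $g$ \cite{CDDGZ} is $\Te g(x,y):=g^k(y)$ if $x$ lies in the complete cell $\eps(k+Y)$, and $\Te g(x,y):=0$ if $x\in R_\eps$. It commutes with traces, and a change of variables gives
\begin{equation}\label{unfold}
\nabla_y\Te g=\Te(\eps\nabla g),\qquad
\int_{\Omega\times Y^*}\Te g=\int_{\Omega_\eps\setminus R_\eps}g,\qquad
\int_{\Omega\times\partial T}\Te g=\eps\int_{\Gamma_\eps}g.
\end{equation}

\begin{lemma}\label{lem:unfold}
If $g_\eps$ is bounded in $L^\Upsilon(\Omega_\eps)$ and $\Te g_\eps\rightharpoonup g_0$ in $L^\Upsilon(\Omega\times Y^*)$, then $\widetilde g_\eps\ts\chi_{Y^*}g_0$. If $\Te g_\eps\rightharpoonup g_0$ in $L^\Upsilon(\Omega\times\partial T)$, then $g_\eps\tsG g_0$.
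\end{lemma}

\begin{proof}
Let $\psi$ be continuous, with compact support in $x$. Then $\psi(x,x/\eps)$ vanishes almost everywhere on $R_\eps$ for small $\eps$, and its unfolding tends to $\psi$ uniformly. Both claims for such $\psi$ follow from \eqref{unfold}. These $\psi$ are dense in $L^{\widetilde\Upsilon}(\Omega;C_{\rm per}(Y))$, where the volume pairings are uniformly bounded by H\"older's inequality.
\end{proof}

For $g\in L^{\tPhi}(\Omega)$, extended by zero, define
\begin{equation}\label{amalgam}
[g]_\eps:=\Big(\eps^N\sum_{k\in\Z^N}\|g^k\|_{\tPhi,Y}^s\Big)^{1/s}.
\end{equation}
This is a rescaled norm of Wiener amalgam type \cite{FS}.

\begin{lemma}\label{lem:amalgam}
For $g\in L^{\tPhi}(\Omega)$ and $h\in L^\Phi(Y)$ extended periodically,
\[
\|g\|_{L^s(\Omega)}\le C[g]_\eps,\qquad
[g]_\eps^s\le C+\int_\Omega\tPhi(|g|),\qquad
\int_\Omega|g(x)h(x/\eps)|\dd x\le C[g]_\eps\|h\|_{\Phi,Y}.
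\]
\end{lemma}

\begin{proof}
At most $C\eps^{-N}$ cells meet $\Omega$. The first two bounds follow by applying \eqref{embed} and \eqref{normmod} on each of them. The last integral is at most $2\|h\|_{\Phi,Y}\,\eps^N\sum_k\|g^k\|_{\tPhi,Y}$, and H\"older's inequality for sums concludes.
\end{proof}

\subsection{Reference-cell spaces and estimates}\label{subsec:cell}

Fix a smooth periodic $\eta$ with $0\le\eta\le1$, equal to $0$ near $\overline T$ and to $1$ near $\partial Y$. Let $\eta_\eps\in C^\infty(\R^N)$ equal $\eta(x/\eps)$ on the complete cells and $1$ elsewhere.

Let $W^1_{\rm per}L^\Phi(Y^*)$ consist of the $v\in W^1L^\Phi(Y^*)$ with equal traces on opposite faces of $Y$. This is also the closure of the smooth periodic functions, the definition used in \cite{DFW}: mollify the periodic extension of $\eta v$, and approximate $(1-\eta)v$ by $(1-\eta)v_j$ with $v_j\in C^\infty(\overline{Y^*})$. The space $\mathbb W^\Phi_{\rm per}(\Omega\times Y^*)$ consists of the $V$ with $V,\nabla_yV$ in $L^\Phi(\Omega\times Y^*)$ and $V(x,\cdot)\in W^1_{\rm per}L^\Phi(Y^*)$ for almost every $x$. Set
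\[
\mathcal V:=\{v\in W^1_{\rm per}L^\Phi(Y^*)^N:\ \diver v=0,\ v\cdot n=0\text{ on }\partial T\},\qquad Jv:=\int_{Y^*}v\dd y.
\]
Choose a smooth $1$-periodic $\beta$ of mean one, supported so close to $\Z$ that $\beta(y_i)=0$ for all $y\in\overline T$ and all $i$. For $a\in\R^N$, the sum of shear flows
\begin{equation}\label{shear}
\mathcal La(y):=\big(a_1\beta(y_2),\dots,a_{N-1}\beta(y_N),a_N\beta(y_1)\big)
\end{equation}
vanishes on $\overline T$, belongs to $\mathcal V$, and satisfies $J\mathcal La=a$.

Bulk and wall quantities are handled as pairs $(E,z)$, with $E$ a symmetric matrix field on $Y^*$ and $z$ a tangential field on $\partial T$. We write
\begin{gather*}
\langle(E,z),(E',z')\rangle:=\int_{Y^*}E:E'+\int_{\partial T}z\cdot z',\\
Gv:=(\D_yv,v|_{\partial T}),\qquad \mathcal N(E,z):=(\mathbb S(y,E),\mathcal B(y,z)).
\end{gather*}
Let $\mathbb H^\Upsilon$ be the space of such pairs which depend also on $x$, with components in $L^\Upsilon(\Omega\times Y^*)$ and $L^\Upsilon(\Omega\times\partial T)$. The pairing $\int_\Omega\langle\cdot,\cdot\rangle\dd x$ identifies $(\mathbb H^\Phi)^*$ with $\mathbb H^{\tPhi}$. By \eqref{laws}, $\mathcal N:\mathbb H^\Phi\to\mathbb H^{\tPhi}$ is bounded and monotone. It is hemicontinuous by dominated convergence, since $|\mathcal F(y,\xi+t\xi')\cdot\xi''|\le C\Phi(|\xi|+|\xi'|+|\xi''|)$ for $|t|\le1$. The same holds for pairs independent of $x$.

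Finally, let $Y':=(-1,2)^N$. In the next lemma, the first case will serve for complete cells and the second for cells that meet $\partial\Omega$.

\begin{lemma}\label{lem:korn}
Let either $Q=Y^*$ and $Z=\partial T$, or $Q=Y'$ and $Z\subset Y'$ a ball of radius $\rho$. Then
\[
\mathcal M_Q(v)\le C\int_Q\Phi(|\D v|)+C\int_Z\Phi(|v|)\qquad\forall\,v\in W^1L^\Phi(Q)^N.
\]
In the second case $C$ depends on $\rho$ but not on the centre of the ball.
\end{lemma}

\begin{proof}
Let $r$ be the affine field with $\langle r\rangle_Q=\langle v\rangle_Q$ whose gradient is the skew part of $\langle\nabla v\rangle_Q$. Theorem~\ref{thm:tools}(i),(ii) and Jensen's inequality give $\mathcal M_Q(v-r)\le C\int_Q\Phi(|\D v|)$.

An affine field that vanishes on $Z$ vanishes on its convex hull, hence everywhere. Equivalence of norms in finite dimension gives $\|r\|_{W^{1,\infty}(Q)}\le C\int_Z|r|$; for balls, the constant is uniform by translation. By Jensen's inequality, and \eqref{trace} in the first case,
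\[
\mathcal M_Q(r)\le C\int_Z\Phi(|r|)\le C\int_Z\Phi(|v|)+C\mathcal M_Q(v-r).
\]
Writing $v=(v-r)+r$ finishes the proof.
\end{proof}

\section{Microscopic problem and uniform estimates}\label{sec:micro}

\subsection{Weak formulation and pressure}

Let $X_\eps$ be the space of $v\in W^1L^\Phi(\Omega_\eps)^N$ with $v=0$ on $\partial\Omega$ and $v\cdot n_\eps=0$ on $\Gamma_\eps$. For $u_\eps\in X_\eps$ put
\[
S_\eps:=\mathbb S(x/\eps,\eps\D u_\eps),\qquad B_\eps:=\mathcal B(x/\eps,u_\eps),\qquad I_\eps:=\eps^{\kappa-1}u_\eps\otimes u_\eps.
\]
All three are of class $L^{\tPhi}$, by \eqref{laws}, \eqref{embed} and \eqref{trace}. We set $S_\eps=I_\eps=0$ outside $\Omega_\eps$.

\begin{definition}\label{def:weak}
A weak solution of \eqref{Peps} is a solenoidal $u_\eps\in X_\eps$ such that, for all solenoidal $v\in X_\eps$,
\[
\int_{\Omega_\eps}S_\eps:\eps\D v+\eps\int_{\Gamma_\eps}B_\eps\cdot v
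+\frac{\eps^\kappa}2\int_{\Omega_\eps}\big[(u_\eps\cdot\nabla)u_\eps\cdot v-(u_\eps\cdot\nabla)v\cdot u_\eps\big]=\int_{\Omega_\eps}f\cdot v.
\]
\end{definition}

From now on $u_\eps$ is a weak solution. The choice $v=u_\eps$ gives
\begin{equation}\label{energy}
\int_{\Omega_\eps}S_\eps:\eps\D u_\eps+\eps\int_{\Gamma_\eps}B_\eps\cdot u_\eps=\int_{\Omega_\eps}f\cdot u_\eps,
\end{equation}
and the divergence theorem gives
\begin{equation}\label{solenoidal}
\int_{\Omega_\eps}u_\eps\cdot\nabla\omega=0\qquad\forall\,\omega\in C^\infty(\overline{\Omega_\eps}).
\end{equation}
As $u_\eps\in L^\Phi\cap L^{2q'}$, density extends \eqref{solenoidal} to $W^1L^{\tPhi}(\Omega_\eps)$ and to $W^{1,(2q')'}(\Omega_\eps)$. By \eqref{embed}, the latter space contains $u_\eps\cdot v$ for every $v\in X_\eps$. Taking $\omega=u_\eps\cdot v$ shows that the convective term in Definition~\ref{def:weak} equals $-\int I_\eps:\eps\nabla v$.

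Since $\Omega$ and $Y^*$ are connected, $\Omega_\eps$ is a Lipschitz domain. Lemma~\ref{lem:necas}, used at fixed $\eps$, therefore provides the microscopic pressure: the unique $p_\eps\in L^{\tPhi}(\Omega_\eps)$ of zero mean with
\begin{equation}\label{weakp}
\int_{\Omega_\eps}(S_\eps-I_\eps):\eps\D v+\eps\int_{\Gamma_\eps}B_\eps\cdot v-\int_{\Omega_\eps}p_\eps\diver v=\int_{\Omega_\eps}f\cdot v\qquad\forall\,v\in X_\eps.
\end{equation}
Here $p_\eps$ may be replaced by $P_\eps$, because $\int_{\Omega_\eps}\diver v=0$.

\subsection{Energy bounds and vanishing inertia}

\begin{proposition}\label{prop:estimates}
With $\theta>0$ as in \eqref{qs},
\begin{gather}
\int_{\Omega_\eps}\big[\Phi(|u_\eps|)+\Phi(\eps|\nabla u_\eps|)+\tPhi(|S_\eps|)\big]+\eps\int_{\Gamma_\eps}\tPhi(|B_\eps|)\le C,\label{bounds}\\
[I_\eps]_\eps\le C\eps^\theta.\label{inertia}
\end{gather}
\end{proposition}

\begin{proof}
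Let $\mathcal E_\eps:=\int_{\Omega_\eps}\Phi(\eps|\D u_\eps|)+\eps\int_{\Gamma_\eps}\Phi(|u_\eps|)$. For $k\in K_\eps$ put $M_k:=\mathcal M_{Y^*}(u_\eps^k)$. The first case of Lemma~\ref{lem:korn} gives $\eps^N\sum_{k\in K_\eps}M_k\le C\mathcal E_\eps$.

For the remaining cells, consider $z_\eps:=\eta_\eps\widetilde u_\eps$, which lies in $W^1L^\Phi(\R^N)^N$ and vanishes outside $\Omega$. The function $\eps\nabla\eta_\eps$ is bounded and supported in the complete cells, so the previous estimate yields
\[
\int_{\R^N}\Phi(\eps|\D z_\eps|)\le C\int_{\Omega_\eps}\Phi(\eps|\D u_\eps|)+C\int_{\Omega_\eps\setminus R_\eps}\Phi(|u_\eps|)\le C\mathcal E_\eps.
\]
If $k\notin K_\eps$ and $\eps(k+Y)$ meets $\Omega$, put $M_k:=\mathcal M_{Y'}(z_\eps^k)$, and note that $z_\eps^k=\widetilde u_\eps^{\,k}$ on $Y$. The closure of such a cell contains a point of $\partial\Omega$. By the uniform exterior cone property of $\Omega$, the field $z_\eps^k$ thus vanishes on a ball in $Y'$ whose radius depends only on $\Omega$. The second case of Lemma~\ref{lem:korn} gives $M_k\le C\int_{Y'}\Phi(|\D z_\eps^k|)$. The cubes $\eps(k+Y')$ overlap at most $3^N$ times. Summing over all cells that meet $\Omega$, and then using \eqref{laws} and \eqref{energy}, we find
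\[
\int_{\Omega_\eps}\big[\Phi(|u_\eps|)+\Phi(\eps|\nabla u_\eps|)\big]\le\eps^N\sum_kM_k\le C\mathcal E_\eps\le C\int_{\Omega_\eps}f\cdot u_\eps\le\frac12\int_{\Omega_\eps}\Phi(|u_\eps|)+C.
\]
Every member of this chain is therefore bounded, and \eqref{bounds} follows from the growth condition in \eqref{laws}.

Applying \eqref{embed} to $u_\eps^k$ on $Y^*$, or to $z_\eps^k$ on $Y'$, and recalling that $t^q\le C(1+\Phi(t))$, we obtain
\[
\|I_\eps^k\|_{\tPhi,Y}\le C\eps^{\kappa-1}\|\widetilde u_\eps^{\,k}\|_{L^{2q'}(Y)}^2\le C\eps^{\kappa-1}(1+M_k)^{2/q}.
\]
Since $2s/q\ge1$ and $\sum_k(1+M_k)\le C\eps^{-N}$, it follows that
\[
[I_\eps]_\eps\le C\eps^{\kappa-1+N/s}\Big(\sum_k(1+M_k)\Big)^{2/q}\le C\eps^{\kappa-1+N/s-2N/q}=C\eps^\theta.\qedhere
\]
\end{proof}

\section{Homogenization: compactness, limit equation, and identification}\label{sec:hom}

In this section $\eps$ runs through an arbitrary sequence tending to zero, and subsequences are not relabelled.

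\subsection{Strong compactness of the pressure}

Write $P_\eps=m_\eps+d_\eps$, where $m_\eps:=\langle P_\eps\rangle_{\eps(k+A)}$ on each complete cell $\eps(k+Y)$ and $m_\eps:=P_\eps$ on $R_\eps$. By construction, $d_\eps$ vanishes in the holes and on $R_\eps$.

\begin{proposition}\label{prop:pressure}
We have $[d_\eps]_\eps\le C\eps$. Along a subsequence, $P_\eps$ and $m_\eps$ converge strongly in $L^s(\Omega)$ to the same function $p_0$, of zero mean.
\end{proposition}

\begin{proof}
Put $\Sigma_\eps:=S_\eps-I_\eps$. Proposition~\ref{prop:estimates} and Lemma~\ref{lem:amalgam} give $[f]_\eps+[\Sigma_\eps]_\eps\le C$, and \eqref{weakp} gives
\begin{equation}\label{gradP}
\nabla P_\eps=f+\eps\diver\Sigma_\eps\qquad\text{in }\mathcal D'(\Omega_\eps).
\end{equation}
For $k\in K_\eps$ this rescales to $\nabla_yP_\eps^k=\eps(f^k+\diver_y\Sigma_\eps^k)$ in $Y^*$. Replacing the mean over $A$ by the mean over $Y^*$ costs only a constant factor, so \eqref{necas} on $Y^*$ yields
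\[
\|d_\eps^k\|_{\tPhi,Y}\le C\|P_\eps^k-\langle P_\eps^k\rangle_{Y^*}\|_{\tPhi,Y^*}\le C\eps\big(\|f^k\|_{\tPhi,Y}+\|\Sigma_\eps^k\|_{\tPhi,Y}\big).
\]
Hence $[d_\eps]_\eps\le C\eps$, and in particular $\|d_\eps\|_{L^s(\Omega)}\le C\eps$.

Now glue the pressure to its cell means by setting $\Pi_\eps:=m_\eps+\eta_\eps d_\eps$. Then
\[
\nabla\Pi_\eps=\eta_\eps\nabla P_\eps+d_\eps\nabla\eta_\eps\qquad\text{in }\mathcal D'(\Omega).
\]
Indeed, this holds in each complete cell, where $m_\eps$ is constant, and in the interior of $\{\eta_\eps=1\}$, where $\Pi_\eps=P_\eps$; these open sets cover $\Omega$. As $\eta_\eps$ vanishes near the closed holes, we may insert \eqref{gradP}:
\[
\nabla\Pi_\eps=\big(\eta_\eps f+d_\eps\nabla\eta_\eps-\eps\Sigma_\eps\nabla\eta_\eps\big)+\eps\diver(\eta_\eps\Sigma_\eps).
\]
Since $|\nabla\eta_\eps|\le C/\eps$, the bracket is bounded in $L^s(\Omega)$, which embeds compactly in $W^{-1,s}(\Omega)$. The last term and $\nabla(P_\eps-\Pi_\eps)$ are $O(\eps)$ in $W^{-1,s}(\Omega)$. Thus $\nabla P_\eps$ converges in $W^{-1,s}(\Omega)$ along a subsequence. By \eqref{necas} on $\Omega$, with $\Upsilon(t)=t^{s'}$, the zero-mean functions $P_\eps$ are Cauchy in $L^s(\Omega)$, and $m_\eps=P_\eps-d_\eps$ has the same limit.
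\end{proof}

\subsection{Weak compactness of the unfolded velocity}

Let $\mathbb X$ be the space of vector fields $V$ with $V,\nabla_yV$ in $L^\Phi(\Omega\times Y^*)$ and $\gamma_0^yV\cdot n=0$. Integrating \eqref{trace} in $x$ shows that the trace in $y$ is bounded into $L^\Phi(\Omega\times\partial Y^*)^N$. Hence $\mathbb X$ is a reflexive Banach space and $G:\mathbb X\to\mathbb H^\Phi$ is bounded. By \eqref{unfold} and \eqref{bounds}, along a further subsequence,
\begin{equation}\label{weaklimits}
\Te u_\eps\rightharpoonup u_0\ \text{ in }\mathbb X,\qquad
\mathcal N(G\Te u_\eps)=(\Te S_\eps,\Te B_\eps)\rightharpoonup\Lambda=(S_0,B_0)\ \text{ in }\mathbb H^{\tPhi}.
\end{equation}
Put $U(x):=Ju_0(x,\cdot)$. It belongs to $L^\Phi(\Omega)^N$ by Jensen's inequality. Lemma~\ref{lem:unfold}, with tests independent of $y$, and \eqref{solenoidal} give
\begin{equation}\label{Ulimit}
\widetilde u_\eps\rightharpoonup U\ \text{ in }L^\Phi(\Omega)^N,\qquad
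\int_\Omega U\cdot\nabla\omega=0\quad\forall\,\omega\in W^1L^{\tPhi}(\Omega).
\end{equation}

\begin{lemma}\label{lem:periodic}
For almost every $x$, $u_0(x,\cdot)\in\mathcal V$. In particular, $u_0\in\mathbb W^\Phi_{\rm per}(\Omega\times Y^*)^N$.
\end{lemma}

\begin{proof}
The relation $\diver_y\Te u_\eps=0$ survives in the weak limit. Let $F_i$ be the face $\{y_i=0\}$ of $Y$, and let $\psi\in C_c(\Omega\times F_i)$. For small $\eps$ we have $\Te u_\eps(x,y+e_i)=\Te u_\eps(x+\eps e_i,y)$ almost everywhere on the support of $\psi$, so
\[
\int_{\Omega\times F_i}\Te u_\eps(x,y+e_i)\psi(x,y)=\int_{\Omega\times F_i}\Te u_\eps(x,y)\psi(x-\eps e_i,y).
\]
The traces converge weakly, whence $u_0(x,y+e_i)=u_0(x,y)$ almost everywhere on $\Omega\times F_i$.
\end{proof}

\subsection{The limit equation}

\begin{proposition}\label{prop:limit}
The function $p_0$ belongs to $W^1L^{\tPhi}(\Omega)$, and for almost every $x\in\Omega$
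\begin{equation}\label{limiteq}
\langle\Lambda(x,\cdot),Gv\rangle=\big(f(x)-\nabla p_0(x)\big)\cdot Jv\qquad\forall\,v\in\mathcal V.
\end{equation}
\end{proposition}

\begin{proof}
Fix $v\in\mathcal V$, extended periodically, and $\psi\in C_c^\infty(\Omega)$. For small $\eps$, the field $v_\eps(x):=\psi(x)v(x/\eps)$ belongs to $X_\eps$ and vanishes almost everywhere on $R_\eps$. Moreover,
\[
\diver v_\eps=\nabla\psi\cdot v(x/\eps),\qquad|\eps\nabla v_\eps|\le C(|v|+|\nabla v|)(x/\eps),
\]
and $\Te v_\eps=(\Te\psi)v\to\psi v$ strongly in $\mathbb X$, since $\Te\psi\to\psi$ and $\nabla_y\Te\psi\to0$ in $L^\infty$. We insert $v_\eps$ into \eqref{weakp} and examine each term.

By \eqref{unfold} and \eqref{weaklimits}, stress and friction together contribute
\[
\int_\Omega\langle\mathcal N(G\Te u_\eps),G\Te v_\eps\rangle\dd x\longrightarrow\int_\Omega\psi\,\langle\Lambda,Gv\rangle\dd x.
\]
The term containing $I_\eps$ is $O(\eps^\theta)$, by \eqref{inertia} and the last bound of Lemma~\ref{lem:amalgam}. The same bound makes the contribution of $d_\eps$ to the pressure term $O(\eps)$. As $m_\eps$ is constant on complete cells, Proposition~\ref{prop:pressure} gives
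\[
\int_{\Omega_\eps}P_\eps\diver v_\eps=\int_\Omega m_\eps(x)\int_{Y^*}\Te(\nabla\psi)\cdot v\dd y\dd x+O(\eps)\longrightarrow\int_\Omega p_0\nabla\psi\cdot Jv.
\]
Finally, $\int_{\Omega_\eps}f\cdot v_\eps\to\int_\Omega\psi f\cdot Jv$ by Lemma~\ref{lem:unfold}. Therefore
\begin{equation}\label{distr}
\langle\Lambda,Gv\rangle=(f-\nabla p_0)\cdot Jv\qquad\text{in }\mathcal D'(\Omega).
\end{equation}

For $v=\mathcal Le_i$ this reads $\partial_ip_0=f_i-\int_{Y^*}S_0:\D_y\mathcal Le_i\dd y$, and the right-hand side lies in $L^{\tPhi}(\Omega)$ by Jensen's inequality. Theorem~\ref{thm:tools}(i), applied to the truncations of $p_0$, and Fatou's lemma give $p_0\in L^{\tPhi}(\Omega)$. Thus, for each $v$, \eqref{distr} holds almost everywhere. For almost every $x$ both sides are continuous in $v\in\mathcal V$, and $\mathcal V$ is separable, so one null set serves for all $v$.
\end{proof}

\subsection{Identification of stress and friction}

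\begin{proposition}\label{prop:identify}
We have $\Lambda=\mathcal N(Gu_0)$, that is, $S_0=\mathbb S(y,\D_yu_0)$ and $B_0=\mathcal B(y,\gamma_0^yu_0)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:periodic} we may take $v=u_0(x,\cdot)$ in \eqref{limiteq}. Integrating in $x$ and using \eqref{Ulimit} with $\omega=p_0$, we get
\[
\int_\Omega\langle\Lambda,Gu_0\rangle\dd x=\int_\Omega(f-\nabla p_0)\cdot U=\int_\Omega f\cdot U.
\]
On the other hand, discarding the nonnegative contribution of $R_\eps$ in \eqref{energy} gives
\[
\int_\Omega\langle\mathcal N(G\Te u_\eps),G\Te u_\eps\rangle\dd x\le\int_{\Omega_\eps}f\cdot u_\eps\longrightarrow\int_\Omega f\cdot U.
\]
Since $G\Te u_\eps\rightharpoonup Gu_0$ in $\mathbb H^\Phi$, Theorem~\ref{thm:minty}(i) applies to $\mathcal N$.
\end{proof}

\section{Cell problem and effective nonlinear Darcy law}\label{sec:darcy}

\subsection{Cell problem and permeability map}

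A weak solution of \eqref{cell} is a pair $(w_\zeta,\pi_\zeta)\in\mathcal V\times L^{\tPhi}(Y^*)$ with $\int_{Y^*}\pi_\zeta=0$ such that
\[
\langle\mathcal N(Gw_\zeta),Gv\rangle-\int_{Y^*}\pi_\zeta\diver v=\zeta\cdot Jv
\]
for all $v\in W^1_{\rm per}L^\Phi(Y^*)^N$ tangent to $\partial T$. By Lemma~\ref{lem:necas}, a field $w_\zeta\in\mathcal V$ admits such a pressure, necessarily unique, exactly when
\begin{equation}\label{cellweak}
\langle\mathcal Aw_\zeta,v\rangle:=\langle\mathcal N(Gw_\zeta),Gv\rangle=\zeta\cdot Jv\qquad\forall\,v\in\mathcal V.
\end{equation}

\begin{proposition}\label{prop:cell}
For each $\zeta\in\R^N$, problem \eqref{cellweak} has exactly one solution. The map $\mathcal K(\zeta)=Jw_\zeta$ is continuous and strictly monotone, and it satisfies \eqref{Kbounds}.
\end{proposition}

\begin{proof}
The operator $\mathcal A:\mathcal V\to\mathcal V^*$ is bounded, monotone and hemicontinuous (Subsection~\ref{subsec:cell}). By \eqref{laws} and Lemma~\ref{lem:korn}, $\langle\mathcal Av,v\rangle\ge c\mathcal M_{Y^*}(v)$, so it is coercive by \eqref{normmod}. Theorem~\ref{thm:minty}(ii) provides a solution.

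Suppose that $\langle\mathcal Aw-\mathcal Aw',w-w'\rangle=0$. Assumption~\ref{ass:strict} forces $\D(w-w')=0$. Thus $w-w'$ is affine and, being periodic, is a constant $a$. It is tangent to $\partial T$, so $|a|^2|T|=-\int_{\partial T}(a\cdot y)(a\cdot n)=0$. Hence $\mathcal A$ is strictly monotone, and $w_\zeta$ is unique. Since $J$ is onto by \eqref{shear}, $\zeta\ne\zeta'$ implies $w_\zeta\ne w_{\zeta'}$, and then
\[
(\zeta-\zeta')\cdot\big(\mathcal K(\zeta)-\mathcal K(\zeta')\big)=\langle\mathcal Aw_\zeta-\mathcal Aw_{\zeta'},w_\zeta-w_{\zeta'}\rangle>0.
\]

Next, $\langle\mathcal Aw_\zeta,w_\zeta\rangle=\zeta\cdot\mathcal K(\zeta)$, so the inequalities of Jensen and Young give
\[
\Phi(|\mathcal K(\zeta)|)\le C\mathcal M_{Y^*}(w_\zeta)\le C\zeta\cdot\mathcal K(\zeta)\le\tfrac12\Phi(|\mathcal K(\zeta)|)+C\tPhi(|\zeta|).
\]
Each member is therefore at most $C\tPhi(|\zeta|)$. For the lower bound, test \eqref{cellweak} by $\mathcal La$ and use $|\D\mathcal La|\le C|a|$, Young's inequality and \eqref{laws}:
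\[
\zeta\cdot a=\int_{Y^*}\mathbb S(y,\D w_\zeta):\D\mathcal La\le\Phi(|a|)+C\int_{Y^*}\Phi(|\D w_\zeta|)\le\Phi(|a|)+C\zeta\cdot\mathcal K(\zeta).
\]
Maximizing $\zeta\cdot a-\Phi(|a|)$ over $a$ gives $\tPhi(|\zeta|)\le C\zeta\cdot\mathcal K(\zeta)$. These two bounds imply \eqref{Kbounds}.

Finally, let $\zeta_j\to\zeta$. The fields $w_{\zeta_j}$ are bounded in $\mathcal V$, and $\mathcal Aw_{\zeta_j}\to\mathcal Aw_\zeta$ strongly in $\mathcal V^*$. By Theorem~\ref{thm:minty}(i) and uniqueness, every weakly convergent subsequence has limit $w_\zeta$. Hence $\mathcal K(\zeta_j)\to\mathcal K(\zeta)$.
\end{proof}

\subsection{Proof of Theorem A}

The assertions on $\mathcal K$ are contained in Proposition~\ref{prop:cell}. Given any sequence $\eps\to0$, take the subsequence and the limits $u_0$, $p_0$ of Section~\ref{sec:hom}. They belong to the required spaces by Lemma~\ref{lem:periodic} and Proposition~\ref{prop:limit}, and $P_\eps\to p_0$ in $L^s(\Omega)$ by Proposition~\ref{prop:pressure}. The maps $\nabla_y$, $\D_y$ and $\gamma_0^y$ are bounded and linear on $\mathbb X$. Hence \eqref{weaklimits}, Proposition~\ref{prop:identify} and Lemma~\ref{lem:unfold} give \eqref{convu} and \eqref{convflux} along the subsequence.

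With $\Lambda=\mathcal N(Gu_0)$, equation \eqref{limiteq} says that $u_0(x,\cdot)$ solves \eqref{cellweak} for $\zeta=f(x)-\nabla p_0(x)$. This proves \eqref{u0cell}. Integration over $Y^*$ gives $U=\mathcal K(f-\nabla p_0)$, and \eqref{Ulimit} becomes \eqref{darcy}.

Let $p_1,p_2\in W^1L^{\tPhi}(\Omega)$ be zero-mean solutions of \eqref{darcy}, and put $\zeta_i=f-\nabla p_i$. Then $\mathcal K(\zeta_i)\in L^\Phi(\Omega)^N$ by \eqref{Kbounds}, and the choice $\omega=p_1-p_2$ yields
\[
\int_\Omega\big(\mathcal K(\zeta_1)-\mathcal K(\zeta_2)\big)\cdot(\zeta_1-\zeta_2)\dd x=0.
\]
Strict monotonicity gives $\nabla p_1=\nabla p_2$, so $p_1=p_2$. Consequently $p_0$, and by \eqref{u0cell} also $u_0$, are independent of the subsequence, and all the convergences hold as $\eps\to0$ without extraction. No other pair has the stated properties: \eqref{convu} determines $u_0$, and then \eqref{u0cell} determines $p_0$, because $\mathcal K$ is injective.\qed

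\end{document}
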